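\documentclass[11pt,reqno]{amsart}

\usepackage{amsthm,amssymb,mathtools,enumitem}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remsthm}[thm]{Remarks on Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Cauchy}{\mathcal{C}}

\title[The space of Cauchy hypersurfaces via steep functions]{Metric geometry of the space of Cauchy hypersurfaces\\ via steep functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 53C50, 53C23. Secondary: 51K10.}
\keywords{Cauchy hypersurfaces, signed Lorentzian distance, steep functions, completeness}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Lange and Peteranderl on completeness, compactness, and geodesics in the space of Cauchy hypersurfaces of a globally hyperbolic spacetime. All limits and all geodesics come from one construction, which assigns to a steep function the set where it changes sign. The argument also shows that the space is geodesic without any completeness or compactness assumption.
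\end{abstract}

\maketitle

\section{Introduction and main results}

By a theorem of Geroch \cite{Ge70}, a globally hyperbolic spacetime $(M,g)$ can be sliced into \emph{Cauchy hypersurfaces}, that is, into sets which each inextendible timelike curve meets in precisely one point. As there is no preferred slicing, it is natural to regard all these hypersurfaces as the points of one space $\Cauchy_M$. Lange and Peteranderl \cite{LP26} measure distances in this space by
\[
 d_J(A,B)\coloneqq \sup_{x\in A,\,y\in B}\bigl(d(x,y)+d(y,x)\bigr)\,,
\]
where $d$ is the Lorentzian distance. For subsets of Minkowski space this expression goes back to Bahn and Ehrlich \cite{BE99}. Takahashi \cite{Ta26} has since used the geometry of $(\Cauchy_M,d_J)$ to reformulate Bartnik's splitting conjecture.

The purpose of this note is to give a simpler proof of the main result of \cite{LP26}. In its statement, an \emph{extended} metric may be infinite, \emph{proper} means that closed balls are compact, and \emph{geodesic} means that any two points at finite distance are joined by a curve whose length equals that distance. Timelike Cauchy completeness and the space $\Cauchy_M^w\supset\Cauchy_M$ of weak Cauchy sets are defined in Section~\ref{sec:prelim}.

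\begin{thm}[{\cite[Theorem 1.1]{LP26}}]\label{thm:main}
For every smooth, globally hyperbolic Lorentzian manifold $(M,g)$, the set $\Cauchy_M$ is non-empty and $d_J$ is an extended metric on it. Furthermore:
\begin{enumerate}
\item If $M$ is timelike geodesically complete, then $d_J$ is a complete extended metric on $\Cauchy_M^w$.
\item If $M$ is timelike Cauchy complete, then $d_J$ is a complete extended metric on $\Cauchy_M$.
\item If $M$ is spatially compact, then $d_J$ is finite on $\Cauchy_M$, and $(\Cauchy_M,d_J)$ is locally compact.
\item If $M$ is both timelike Cauchy complete and spatially compact, then the metric space $(\Cauchy_M,d_J)$ is proper and geodesic.
\end{enumerate}
\end{thm}

\addtocounter{thm}{-1}
\begin{remsthm}
(a) The proof in \cite{LP26} uses three different constructions. Completeness is obtained from topological upper limits of sets. Local compactness is obtained by writing Cauchy hypersurfaces as uniformly Lipschitz graphs in a tubular neighborhood of a smooth spacelike one, whose existence is the Bernal--S\'anchez theorem. Geodesics are obtained from completeness and from midpoints, which are glued together from pieces of parallel sets. Properness then follows from the Hopf--Rinow theorem for length spaces. Parts of that proof cover synthetic spacetimes, which we do not consider here.

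(b) Takahashi \cite{Ta26} proves that $\Cauchy_M$ is proper and injective, hence geodesic, if $M$ is spatially compact and timelike geodesically complete. He works with signed distances and the causal order on $\Cauchy_M$, and he uses a compactness theorem for parallel sets \cite[Theorem 2.4]{Mi26}, which rests on limit curve arguments. Heidenreich and Lange \cite{HL26} show by a first variation argument that timelike geodesic completeness implies timelike Cauchy completeness, so that (i) can be deduced from (ii). Our proof needs none of these results.
\end{remsthm}

We replace the three constructions in (a) by a single one. A function $f$ is \emph{steep} if it grows by at least $d(x,y)$ from $x$ to $y$ whenever $x\ll y$. The signed distance $\tau_S$ from a Cauchy hypersurface $S$ is steep. Conversely, if a steep function $f$ changes sign along every inextendible timelike curve, then the set $Z(f)$ where this happens is a Cauchy hypersurface, and
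\[
 d_J(A,Z(f))\leq \sup_A|f|\qquad\text{for every non-empty } A\subset M\,.
\]
No continuity or finiteness of $f$ is required. Since steepness is preserved by upper limits and convex combinations, we can now write down the objects we need:
\[
 \lim_{j\to\infty} S_j=Z\Bigl(\limsup_{j\to\infty}\tau_{S_j}\Bigr)
 \qquad\text{and}\qquad
 t\mapsto Z\bigl((1-t)\tau_A+t\tau_B\bigr)\,.
\]
The first formula serves for both completeness and compactness. The second one is a geodesic from $A$ to $B$. It involves no limit, and so it also proves the following statement, which we have not found in the literature.

\begin{thm}\label{thm:geodesic}
For every smooth, globally hyperbolic Lorentzian manifold $(M,g)$, the extended metric space $(\Cauchy_M,d_J)$ is geodesic.
\end{thm}

Several of our ingredients are known. Steepness of the signed distance from a Cauchy hypersurface appears in Franco's work on the Lorentzian distance formula \cite{Fr11} and, under the name ``rushing'', in \cite[Section 2]{Mi26}. The three cases in its proof are also those behind the triangle inequality in \cite[Subsection 5.1]{LP26}. Discontinuous steep functions with infinite values are studied in \cite{BBC24}. The set $Z(f)$ is an achronal boundary in the sense of Penrose \cite{Pe72}, and such boundaries were used to form limits of hypersurfaces by Galloway and Vega \cite{GV14}. Interpolating distance functions linearly and projecting back is a familiar way to produce geodesics in injective metric spaces; see \cite{La13}. Finally, Lemma~\ref{lem:curves} is taken from \cite{LP26}, and we include its short proof.

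\vspace{0.2cm}

\textbf{Structure of the paper.} Section~\ref{sec:prelim} lists the classical facts on which the proof rests and introduces the completeness conditions. In Section~\ref{sec:steep} we pass from Cauchy sets to steep functions and back. Both theorems are derived from this in Section~\ref{sec:metric}.

\section{Lorentzian geometry preliminaries}\label{sec:prelim}

From now on, $(M,g)$ is a smooth, time-oriented, globally hyperbolic Lorentzian manifold. We use the symbols $\leq$, $\ll$, $J^\pm$, and $I^\pm$ as in \cite{On83}. A \emph{timelike curve} is a continuous map $\gamma:I\to M$ on an interval with $\gamma(s)\ll\gamma(t)$ for $s<t$. It is \emph{inextendible} if $I$ is open and $\gamma$ has no limit at either end of $I$. On a manifold these are the notions of \cite{LP26}. Nothing below changes if only piecewise smooth or locally Lipschitz curves with timelike tangent vectors are admitted. Geodesics are taken to be future-directed, and $M$ is called \emph{spatially compact} if it has a compact Cauchy hypersurface.

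\subsection{Classical facts}
The proof of Theorem~\ref{thm:main} uses the following results from causality theory.

\begin{enumerate}[label=\textup{(F\arabic*)}]
\item The function $d$ is finite and continuous, $d(x,y)>0$ is equivalent to $x\ll y$, and the \emph{reverse triangle inequality} $d(x,y)+d(y,z)\leq d(x,z)$ holds for $x\leq y\leq z$; see \cite[Lemma 14.16]{On83} and \cite[Lemma 4.5]{BEE96}.
\item If $x\ll y$, then a timelike geodesic of length $d(x,y)$ joins $x$ to $y$ (Avez--Seifert). A timelike geodesic on its maximal domain is an inextendible curve; see \cite[Proposition 14.19 and Lemma 5.8]{On83}.
\item There is a continuous function $T:M\to\R$ such that $T\circ\gamma$ is an increasing bijection onto $\R$ for every inextendible timelike curve $\gamma$. Any two Cauchy hypersurfaces are homeomorphic (Geroch); see \cite[Theorem 11 and Property 7]{Ge70} and the proof of \cite[Proposition 6.6.8]{HE73}.
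\end{enumerate}

By (F1), the relation $\ll$ is open and irreflexive, and $x\ll z$ holds whenever $x\leq y\ll z$ or $x\ll y\leq z$. By (F3), the level sets of $T$ are Cauchy hypersurfaces. Moreover, if $K\subset M$ is compact and $\gamma:I\to M$ is an inextendible timelike curve, then $\gamma^{-1}(K)$ lies in a compact subinterval of $I$, because $T$ is bounded on $K$.

\subsection{Completeness conditions and Cauchy sets}

\begin{dfn}
The spacetime $M$ is \emph{timelike Cauchy complete} if all sequences with $x_j\ll x_{j+1}$ and $\sup_k d(x_j,x_{j+k})\to0$ converge, and if the same is true for the opposite time orientation; cf.~\cite{Be76}. An inextendible timelike curve $\gamma:I\to M$ is \emph{Cauchy complete} if
\[
 \lim_{t\nearrow\sup I}d(\gamma(s),\gamma(t))=\infty=\lim_{t\searrow\inf I}d(\gamma(t),\gamma(s))\qquad\text{for all } s\in I\,.
\]
\end{dfn}

\begin{lem}\label{lem:curves}
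\textup{(i)} If $M$ is timelike geodesically complete, then all inextendible timelike geodesics are Cauchy complete.

\textup{(ii)} If $M$ is timelike Cauchy complete, then all inextendible timelike curves are Cauchy complete.
\end{lem}

\begin{proof}
(i) With unit speed, such a geodesic is defined on $\R$, and $d(\gamma(s),\gamma(t))\geq t-s$ for $s<t$.

(ii) Put $h(t)\coloneqq d(\gamma(s),\gamma(t))$. For $s\leq t<t'$ the reverse triangle inequality gives
\[
 0<d(\gamma(t),\gamma(t'))\leq h(t')-h(t)\,.
\]
If the increasing function $h$ had a finite limit, then $\gamma(t_j)$ would therefore converge for every strictly increasing sequence $t_j\to\sup I$. This contradicts $T(\gamma(t_j))\to\infty$. The other end of $\gamma$ is handled by reversing time.
\end{proof}

We treat Cauchy hypersurfaces and weak Cauchy sets simultaneously.

\begin{dfn}
For a family $\Gamma$ of inextendible timelike curves, let $\Cauchy(\Gamma)$ consist of the subsets of $M$ that meet each curve of $\Gamma$ exactly once. We call $\Gamma$ \emph{admissible} if it contains all inextendible timelike geodesics.
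\end{dfn}

The family of all inextendible timelike curves is admissible and gives $\Cauchy(\Gamma)=\Cauchy_M$. The family of Cauchy complete curves gives, by definition, the space $\Cauchy_M^w$ of \emph{weak Cauchy sets}.

\section{Steep functions}\label{sec:steep}

In this section we fix an admissible family $\Gamma$.

\begin{dfn}
A function $f:M\to[-\infty,\infty]$ is \emph{steep} if
\[
 f(x)+d(x,y)\leq f(y)\qquad\text{whenever } x\ll y\,.
\]
\end{dfn}

Steep functions are non-decreasing along timelike curves. Pointwise upper limits of steep functions are steep, and so are convex combinations of real-valued steep functions.

\subsection{From Cauchy sets to steep functions}
For $S\in\Cauchy(\Gamma)$ we write $d(S,x)\coloneqq\sup_{p\in S}d(p,x)$ and $d(x,S)\coloneqq\sup_{p\in S}d(x,p)$. The \emph{signed distance} from $S$ is
\[
 \tau_S(x)\coloneqq d(S,x)-d(x,S)\in[-\infty,\infty]\,.
\]

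\begin{lem}\label{lem:tau}
For $S\in\Cauchy(\Gamma)$ the function $\tau_S$ is well defined and steep, and its zero set is $S$. For every non-empty $A\subset M$ we have
\begin{equation}\label{eq:sup}
 d_J(A,S)=\sup_A|\tau_S|\,.
\end{equation}
\end{lem}

\begin{proof}
No two points of $S$ are related by $\ll$, since otherwise a geodesic in $\Gamma$ would meet $S$ twice by (F2). Hence $d(\cdot,S)$ vanishes on $J^+(S)$ and $d(S,\cdot)$ vanishes on $J^-(S)$. In particular, at each point at most one of these two functions is non-zero. So $\tau_S$ is well defined, vanishes on $S$, and satisfies \eqref{eq:sup}. If $x\notin S$, then an inextendible timelike geodesic through $x$ meets $S$ in another point, and thus $\tau_S(x)\neq0$.

To prove steepness, let $x\ll y$. The maximal extension of a geodesic of length $d(x,y)$ from $x$ to $y$ meets $S$ in a point $p$. If $p$ lies between $x$ and $y$, then $d(x,y)=d(x,p)+d(p,y)$, and so
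\[
 \tau_S(x)+d(x,y)\leq-d(x,p)+d(x,y)=d(p,y)\leq\tau_S(y)\,.
\]
If $p\ll x$, then $\tau_S=d(S,\cdot)$ at $x$ and at $y$. In this case we take the supremum over all $q\in S$ with $q\leq x$ in
\[
 d(q,x)+d(x,y)\leq d(q,y)\leq\tau_S(y)\,.
\]
The remaining case $y\ll p$ follows by reversing time.
\end{proof}

If $S$ lies in a compact set $K$, then $\tau_S$ is real-valued, and for all $x,x'\in M$ we have
\begin{equation}\label{eq:equi}
 |\tau_S(x)-\tau_S(x')|\leq\max_{p\in K}|d(p,x)-d(p,x')|+\max_{p\in K}|d(x,p)-d(x',p)|\,.
\end{equation}
The right-hand side is independent of $S$ and tends to $0$ as $x'\to x$. Thus the functions $\tau_S$ with $S\subset K$ are equicontinuous.

\subsection{From steep functions to Cauchy sets}
For a steep function $f$ we define
\[
 Z(f)\coloneqq\{z\in M\mid f\leq0\text{ on }I^-(z)\text{ and } f\geq0\text{ on }I^+(z)\}\,.
\]
This set contains $f^{-1}(0)$. It equals $f^{-1}(0)$ if $f$ is continuous, since every point $z$ lies in the closures of $I^-(z)$ and $I^+(z)$. The next lemma is the key step.

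\begin{lem}\label{lem:Z}
Let $f$ be steep, and suppose that every $\gamma\in\Gamma$ has parameters $a,b$ with $f(\gamma(a))\leq0\leq f(\gamma(b))$. Then $Z(f)\in\Cauchy(\Gamma)$, and for every non-empty $A\subset M$ we have
\begin{equation}\label{eq:Z}
 d_J(A,Z(f))\leq\sup_A|f|\,.
\end{equation}
\end{lem}

\begin{proof}
Let $z\in Z(f)$ and $z\ll x$. Each interior point $w$ of a timelike curve from $z$ to $x$ satisfies $f(w)\geq0$, so $d(w,x)\leq f(x)$ by steepness. Letting $w\to z$, and arguing in the same way in the past of $z$, we obtain
\[
 0<d(z,x)\leq f(x)\quad\text{if } z\ll x\,,\qquad\quad 0<d(x,z)\leq-f(x)\quad\text{if } x\ll z\,.
\]
This proves \eqref{eq:Z}. It also shows that no timelike curve meets $Z(f)$ twice, because $f$ would be both positive and negative between the two intersections.

It remains to show that each $\gamma\in\Gamma$ meets $Z(f)$. By steepness we have $f(\gamma(t))>0$ for $t>b$, so
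\[
 c\coloneqq\sup\{t\mid f(\gamma(t))\leq0\}\in[a,b]\,.
\]
If $x\ll\gamma(c)$, then $x\ll\gamma(t)$ for some $t<c$ as $\ll$ is open, and therefore $f(x)\leq f(\gamma(t))\leq0$. If $\gamma(c)\ll x$, then $\gamma(t)\ll x$ for some $t>c$, and therefore $f(x)\geq f(\gamma(t))>0$. Hence $\gamma(c)\in Z(f)$.
\end{proof}

\section{The Hausdorff-type metric on the space of Cauchy sets}\label{sec:metric}

\subsection{Metric space properties}
The axioms of a metric can be read off from Lemma~\ref{lem:tau}.

\begin{prp}\label{prp:metric}
If $\Gamma$ is admissible, then $d_J$ is an extended metric on $\Cauchy(\Gamma)$.
\end{prp}

\begin{proof}
Let $A,B,C\in\Cauchy(\Gamma)$. By \eqref{eq:sup}, we have $d_J(A,B)=0$ if and only if $A\subset\tau_B^{-1}(0)=B$. As $d_J$ is symmetric, this is equivalent to $A=B$. For the triangle inequality we may assume that $d_J(A,B)$ and $d_J(B,C)$ are finite. Then $\tau_B$ is finite on $A\cup C$. For $x\in A$ and $y\in C$, steepness and \eqref{eq:sup} give
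\[
 d(x,y)+d(y,x)\leq|\tau_B(x)-\tau_B(y)|\leq d_J(A,B)+d_J(B,C)\,.\qedhere
\]
\end{proof}

\subsection{Completeness}
Each of the next three propositions is an application of Lemma~\ref{lem:Z}.

\begin{prp}\label{prp:complete}
If $\Gamma$ is admissible and consists of Cauchy complete curves, then $(\Cauchy(\Gamma),d_J)$ is complete.
\end{prp}

\begin{proof}
Let $(S_j)$ be a Cauchy sequence, so that $\varepsilon_k\coloneqq\sup_{j\geq k}d_J(S_k,S_j)\to0$. By \eqref{eq:sup}, the steep function $f\coloneqq\limsup_j\tau_{S_j}$ satisfies $|f|\leq\varepsilon_k$ on $S_k$. Every $\gamma\in\Gamma$ meets every $S_k$, so $f$ is finite at some point of $\gamma$. Since $f$ is steep and $\gamma$ is Cauchy complete, $f\circ\gamma$ tends to $-\infty$ in the past and to $\infty$ in the future. Lemma~\ref{lem:Z} now gives $Z(f)\in\Cauchy(\Gamma)$ and $d_J(S_k,Z(f))\leq\varepsilon_k\to0$.
\end{proof}

\subsection{Geodesics}
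By \eqref{eq:equi}, the assumption on the signed distances in the following proposition holds for compact Cauchy hypersurfaces.

\begin{prp}\label{prp:geodesic}
Let $A,B\in\Cauchy_M$ with $D\coloneqq d_J(A,B)<\infty$, and suppose that $\tau_A$ and $\tau_B$ are real-valued and continuous. Then the zero sets $Z_t$ of the functions
\[
 f_t\coloneqq(1-t)\tau_A+t\tau_B\,,\qquad t\in[0,1]\,,
\]
form a curve of length $D$ from $A$ to $B$ in $(\Cauchy_M,d_J)$.
\end{prp}

\begin{proof}
Clearly $Z_0=A$ and $Z_1=B$. Each $f_t$ is steep and continuous. On an inextendible timelike curve it is non-positive at the earlier and non-negative at the later of the intersections with $A$ and $B$. So $Z_t=Z(f_t)\in\Cauchy_M$ by Lemma~\ref{lem:Z}.

We claim that $|\tau_A(x)-\tau_B(x)|\leq D$ for $x\in Z_s$ and $s\in[0,1]$. Since $f_s(x)=0$, we may assume by symmetry that $\tau_A(x)\geq0\geq\tau_B(x)$. Then $x\in J^+(A)\cap J^-(B)$, and the reverse triangle inequality yields
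\[
 \tau_A(x)-\tau_B(x)=\sup\{d(p,x)+d(x,q)\mid p\in A,\ q\in B,\ p\leq x\leq q\}\leq D\,.
\]
From the claim and \eqref{eq:Z} we obtain
\[
 d_J(Z_s,Z_t)\leq\sup_{Z_s}|f_t|=\sup_{Z_s}|f_t-f_s|\leq|t-s|\,D\,.
\]
Thus the curve has length at most $D$, and equality holds because its endpoints have distance $D$.
\end{proof}

\subsection{Local compactness and properness}
We first prove a selection theorem and then show that it applies to balls.

\begin{prp}\label{prp:selection}
Every sequence $(S_j)$ of Cauchy hypersurfaces contained in a compact set $K\subset M$ has a subsequence that converges in $(\Cauchy_M,d_J)$.
\end{prp}

\begin{proof}
On $K$ the functions $\tau_{S_j}$ are bounded in absolute value by $\max_{K\times K}d$, and they are equicontinuous by \eqref{eq:equi}. By the Arzel\`a--Ascoli theorem we may pass to a subsequence that converges uniformly on $K$. Define the steep function $f\coloneqq\limsup_j\tau_{S_j}$ on $M$.

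Given an inextendible timelike curve $\gamma$, choose parameters $a,b$ with $\gamma^{-1}(K)\subset[a,b]$. Each function $\tau_{S_j}\circ\gamma$ is non-decreasing and has its zero in $[a,b]$, whence $f(\gamma(a))\leq0\leq f(\gamma(b))$. Lemma~\ref{lem:Z} gives $Z(f)\in\Cauchy_M$ and
\[
 d_J(S_j,Z(f))\leq\sup_{S_j}|f|\leq\sup_K|f-\tau_{S_j}|\to0\,.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:tube}
Let $S\in\Cauchy_M$ be compact. Then $N(S,r)\coloneqq\{x\in M\mid d_J(\{x\},S)\leq r\}$ lies in a compact set for some $r>0$. If $M$ is timelike Cauchy complete, this holds for every $r>0$.
\end{lem}

\begin{proof}
Let $\phi$ be the flow of a complete, future-directed timelike vector field, for instance one of unit length in a complete Riemannian metric. Its orbits are inextendible timelike curves, because the limit of an orbit would be a fixed point of $\phi$. Hence $M=\phi(\R\times S)$. For $a>0$ consider the positive continuous function
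\[
 m_a(p)\coloneqq\min\{d(\phi_{-a}(p),p),\,d(p,\phi_a(p))\}\,,\qquad p\in S\,.
\]
It increases with $a$ by the reverse triangle inequality, so $d_J(\{\phi_s(p)\},S)\geq m_a(p)$ for $|s|\geq a$. Consequently, if $m_a>r$ on $S$, then $N(S,r)$ lies in the compact set $\phi([-a,a]\times S)$.

This is the case for $a=1$ and $0<r<\min_S m_1$. If $M$ is timelike Cauchy complete, then $m_a\to\infty$ pointwise as $a\to\infty$ by Lemma~\ref{lem:curves}, (ii). For any $r$, the increasing open sets $\{m_a>r\}$ then cover the compact set $S$, so one of them equals $S$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
The set $\Cauchy_M$ is non-empty by (F3), and $d_J$ is an extended metric on it by Proposition~\ref{prp:metric}.

For (i), let $\Gamma$ be the family of Cauchy complete curves, and for (ii), the family of all inextendible timelike curves. In either case Lemma~\ref{lem:curves} shows that $\Gamma$ is admissible and consists of Cauchy complete curves. So Propositions~\ref{prp:metric} and~\ref{prp:complete} apply.

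Now let $M$ be spatially compact. By (F3) all Cauchy hypersurfaces are compact. Hence $d_J$ is finite by continuity of $d$, and $(\Cauchy_M,d_J)$ is geodesic by Proposition~\ref{prp:geodesic}. Every member of the closed ball of radius $r$ about $S\in\Cauchy_M$ is a subset of $N(S,r)$. By Lemma~\ref{lem:tube} and Proposition~\ref{prp:selection}, this ball is therefore compact for some $r>0$, and for every $r>0$ if $M$ is timelike Cauchy complete. This proves (iii) and (iv). \qed

\subsection{Proof of Theorem~\ref{thm:geodesic}}
Here we need one more classical fact: if $S$ is a Cauchy hypersurface and $K\subset M$ is compact, then $L\coloneqq S\cap(J^+(K)\cup J^-(K))$ is compact; see \cite[Corollary A.5.4]{BGP07}. For $x\in K$ we have
\[
 \tau_S(x)=\max_{p\in L}d(p,x)-\max_{p\in L}d(x,p)\,.
\]
Thus $\tau_S$ is real-valued and continuous on every compact set, and hence on $M$. So Proposition~\ref{prp:geodesic} applies to any two Cauchy hypersurfaces at finite distance. \qed

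\end{document}
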